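\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{hyperref}

\newcommand{\ft}[1]{\mathsf{#1}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\OO}{\mathcal O}
\newcommand{\ec}{e^{-c/h}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dvg}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Quasi-stationary distribution and first exit point for a double-well
potential: a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the diffusion $dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t$, killed on the
boundary of a domain in which $f$ has two wells of equal depth. Le Peutrec and
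Nectoux determined how its quasi-stationary distribution is shared between the
wells as $h\to0$, and where the process started from this distribution exits.
Their proof rests on the semiclassical analysis of the Witten Laplacian on
$1$-forms. We give a short self-contained proof of their theorems, with the same
hypotheses and remainders. It uses only scalar functions: a weighted pointwise
bound on the low eigenfunctions and one explicit barrier give the exit density.
For the main theorem, on concentration in one well, we need no WKB expansion and
no approximate solution near the saddle points between the wells.

\noindent\textbf{AMS classification (2010)}: 35P15, 35B25, 35B50, 60J60.
\end{abstract}

\section{Setting and results}

\subsection{Quasi-stationary distribution and aim of this work}

Let $\overline\Omega=\Omega\cup\pa\Omega$ be a smooth compact connected
Riemannian manifold with boundary, of dimension $d$, for instance the closure of a
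smooth bounded domain of $\mathbb R^d$. Given $f\in C^\infty(\overline\Omega)$
and $h>0$, put
$$
L=-\frac h2\Delta+\nabla f\cdot\nabla .
$$
Let $(X_t)_{t\ge0}$ be the diffusion with generator $-L$, and $\tau_\Omega$ its
exit time from $\Omega$. In the Euclidean case this is the overdamped Langevin
dynamics
$$
dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t .
$$
The law of $X_t$ conditioned on $t<\tau_\Omega$ converges, as $t\to\infty$, to a
probability measure $\nu_h$, the quasi-stationary distribution. It describes the
process when it has stayed trapped in $\Omega$ for a long time; see \cite{LLLP}
for its role in molecular dynamics.

When $f$ has two wells of the same depth, the two lowest Dirichlet eigenvalues of
$L$ are comparable, and the position of $\nu_h$ for small $h$ depends on their
interaction. Le Peutrec and Nectoux \cite{LN} showed that $\nu_h$ generically
selects one well, that it charges both in nearly symmetric situations, and they
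computed the law of $X_{\tau_\Omega}$ in each case. Our aim is an elementary proof
of these results. Theorems~\ref{th1}--\ref{th3} and Proposition~\ref{pr.mat} below
are theirs, and are numbered as in \cite{LN}. The main one is Theorem~\ref{th1},
whose entire proof is in Sections~\ref{sec.est} and~\ref{sec.th1}.

\subsection{Relation to the existing literature}

The proof in \cite{LN} expands the gradient of the principal eigenfunction in the
low spectral subspace of the Witten Laplacian on $1$-forms. It imports from
Helffer and Nier \cite{HN} the dimension of this subspace. It imports from
Di Ges\`u, Leli\`evre, Le Peutrec and Nectoux \cite{DLLN} a basis of $1$-form
quasi-modes, their interactions and their boundary integrals, which come from Agmon
estimates and WKB approximations. None of these results is used here.

Scalar methods for the exit problem are classical when there is a single
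attracting point. The boundary layer that we use goes back to Vishik and
Lyusternik \cite{VL} and to the formal work of Matkowsky and Schuss \cite{MS}; the
exit law predicted in \cite{MS} was proved by PDE methods by Kamin \cite{Kam} and
Perthame \cite{Per}. The work closest to ours in technique is that of Borisov and
Sultanov \cite{BS}. They expand the principal eigenfunction to all orders, with
weighted uniform remainders, when $f$ has one critical point and $\pa_nf>0$ on all
of $\pa\Omega$. Scalar quasi-modes also give sharp eigenvalue asymptotics in
\cite{LN2,BLM,LMN}.

We borrow several other ideas. The spectral gap in Lemma~\ref{le.gap} is known
\cite{HN,LN2}; our proof is a variant of the Lyapunov method of \cite{BBCG}, with
a modification at the unstable critical points in the spirit of \cite{MeSc}. The
barrier in Lemma~\ref{le.bar} is a pointwise form of Agmon's estimate \cite{Ag}.
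The reduction to an interaction matrix is due to Helffer and Sj\"ostrand
\cite{HS}. The error function profile in Section~\ref{sec.mat} comes from
\cite{BEGK}, and it is corrected to all orders, in a different form, in
\cite{BLM}.

The simplification comes from combining three observations.
\begin{enumerate}
\item Cutting off a well in an energy layer of width $h$ costs only a power of
$h$. This gives a global pointwise bound on the low eigenfunctions, whatever the
critical points on the rim of the well.
\item A local barrier removes this loss on $\pa\Omega$. It gives the boundary flux
of each well separately, and shows that this flux is exponentially small near the
exit points of the other well.
\item The exit law has mass one. Hence the principal eigenvalue need not be
computed beforehand.
\end{enumerate}

\subsection{Double-well potential}\label{sec.geo}

Throughout, we make the assumption of \cite{LN}. Since adding a constant to $f$
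changes neither $L$ nor $\nu_h$, we normalize $\min_{\overline\Omega}f=0$ and
write $H=\min_{\pa\Omega}f$.
\begin{itemize}
\item[]\textbf{[H-Well]}: Both $f$ and $f|_{\pa\Omega}$ are Morse functions, and
$\nabla f$ does not vanish on $\pa\Omega$. The local minima of $f$ in $\Omega$ are
two points $x_1,x_2$, and $\{f=0\}=\{x_1,x_2\}$. The set $\{f<H\}$ has two
connected components $\ft C_1\ni x_1$ and $\ft C_2\ni x_2$, and the closure of each
meets $\pa\Omega$.
\end{itemize}
The points of $\pa\ft C_k\cap\pa\Omega$ minimize $f|_{\pa\Omega}$, so they are
finitely many. We call them $z_{k,1},\dots,z_{k,\ft n_k}$.

Let $\pa_n$ be the outward normal derivative. For $x$ close to $\pa\Omega$, let
$f_0(x)$ be the value of $f$ at the nearest boundary point. Then $f_0\ge H$, and
$\pa_nf_0=0$ on $\pa\Omega$. At $z=z_{k,j}$ we have $\pa_nf(z)\ne0$, and a negative
value would give $f\ge f_0\ge H$ near $z$. Thus $\pa_nf(z)>0$, and
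\begin{equation}\label{eq.t}
t:=f_0-f\ge0
\end{equation}
can serve as a normal coordinate near $z$, with $\pa\Omega=\{t=0\}$. In a small
box around $z$, the set $\{f<H\}=\{t>f_0-H\}$ is the region above a graph, hence
is connected. So the other well stays away from $z$.

Consequently $\ft S:=\pa\ft C_1\cap\pa\ft C_2$ lies in $\Omega$. Near a regular
point, or a critical point of index other than $1$, the set $\{f<H\}$ is locally
connected or empty, by the Morse lemma. Therefore $\ft S$ is a finite, possibly
empty, set of critical points of index~$1$. We set
$$
D_k=\det\Hess f(x_k),\qquad
\gamma_{k,j}=\frac{\pa_nf(z_{k,j})}{\sqrt{\det\Hess f|_{\pa\Omega}(z_{k,j})}},
$$
$$
a_{k,j}=\frac{\gamma_{k,j}}{\sum_i\gamma_{k,i}},\qquad
\kappa_k=2\sqrt{\frac{D_k}\pi}\,\sum_i\gamma_{k,i}.
$$

\subsection{Results}

In what follows $h$ is small. The letters $c,C$ denote positive constants that do
not depend on $h$ and may change from line to line. Pointwise $\OO$-estimates are
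uniform in space. Powers of $h$ are absorbed in $\OO(\ec)$ without comment.
\medskip

\noindent{\bf Preliminary spectral analysis}

\noindent
Let $dm=e^{-2f/h}dx$, and let $\lp\cdot,\cdot\rp$ and $\|\cdot\|$ be the scalar
product and norm of $L^2(m)$. Green's formula reads
\begin{equation}\label{eq.green}
\lp Lv,w\rp=\frac h2\int_\Omega\nabla v\cdot\nabla w\,dm
-\frac h2\int_{\pa\Omega}w\,\pa_nv\,e^{-2f/h}d\sigma .
\end{equation}
With Dirichlet conditions, $L$ is the self-adjoint operator associated with the
form $\mathcal E(v)=\frac h2\int|\nabla v|^2dm$ on $H^1_0(\Omega)$. Its eigenvalues
are $0<\lambda_1<\lambda_2\le\lambda_3\le\cdots$, and we let $u_h>0$ be the
principal eigenfunction with $\|u_h\|=1$. It is standard \cite{LLLP} that
$\nu_h$, and the law $\mu_h$ of $X_{\tau_\Omega}$ when $X_0\sim\nu_h$, are
\begin{equation}\label{eq.laws}
d\nu_h=u\,dm,\qquad
d\mu_h=-\frac h{2\lambda_1}\,\pa_nu\,e^{-2f/h}d\sigma,\qquad
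\text{where } u=\frac{u_h}{\int u_h\,dm}.
\end{equation}
(For the second formula, apply \eqref{eq.green} to $u$ and to
$w(x)=\mathbb E^x[F(X_{\tau_\Omega})]$ with $F$ smooth, and use $Lw=0$.)

\begin{lemma}\label{le.gap}
One has $\lambda_2\le Ch^{-1-d/2}e^{-2H/h}$ and $\lambda_3\ge c$. Moreover, if $E$
is the span of the first two eigenfunctions and $\Pi$ the orthogonal projector on
$E$, then $\|\one_{\ft C_k}-\Pi\one_{\ft C_k}\|=\OO(\ec)$ for $k=1,2$.
\end{lemma}

Put $Z_k=m(\ft C_k)$. We call an $h$-dependent orthonormal basis
$(\varphi_1,\varphi_2)$ of $E$ \emph{adapted} if
$$
\big\|\varphi_k-Z_k^{-1/2}\one_{\ft C_k}\big\|=\OO(\ec),\qquad k=1,2 .
$$
To obtain one, take for each $k$ a fixed bounded function equal to $1$ near $x_k$
and to $0$ near the other minimum. Once normalized, it is exponentially close to
$Z_k^{-1/2}\one_{\ft C_k}$. By Lemma~\ref{le.gap}, so is its projection on $E$.
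Multiplying the two projections by the inverse square root of their Gram matrix,
which is $\mathrm{Id}+\OO(\ec)$, gives an adapted basis. The basis of \cite{LN} is
built in this way.

We fix any adapted basis, and define $\alpha_k=\alpha_k(h)$ and $\ve=\ve(h)$ by
writing the matrix of $L|_E$ in it as
\begin{equation}\label{eq.mat}
\ell_h\begin{pmatrix}\alpha_1&\ve\\ \ve&\alpha_2\end{pmatrix},
\qquad \ell_h:=\frac12\,h^{-1/2}e^{-2H/h}.
\end{equation}

\begin{proposition}\label{pr.mat}
Assume \textbf{[H-Well]}. If $\ft S=\emptyset$, then $\ve=\OO(\ec)$ and $\alpha_k$
has a full asymptotic expansion in powers of $h$, with leading term $\kappa_k$. If
$\ft S\ne\emptyset$, then $\alpha_k$ and $\ve$ have full asymptotic expansions in
powers of $\sqrt h$, and
$$
\alpha_k=\kappa_k+\beta\sqrt{D_k}\,\sqrt h+\OO(h),\qquad
\ve=-\beta\,(D_1D_2)^{1/4}\sqrt h+\OO(h),
$$
where, $\lambda_-(s)$ being the negative eigenvalue of $\Hess f(s)$,
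$$
\beta=\sum_{s\in\ft S}\frac{|\lambda_-(s)|}{\pi\sqrt{|\det\Hess f(s)|}} .
$$
In both cases the expansion of $\alpha_k$ depends only on the Taylor series of the
data at $x_k$, at the $z_{k,j}$ and on $\ft S$.
\end{proposition}

For the rest of the paper we fix disjoint open neighborhoods
$\ft O_1,\ft O_2\subset\Omega$ of $x_1,x_2$, disjoint open neighborhoods
$\Sigma_{k,j}\subset\pa\Omega$ of the points $z_{k,j}$, and a function
$F\in L^\infty(\pa\Omega)$. All three choices are arbitrary, and constants may
depend on them. We write $\mathbb E^{\nu_h}$ for the expectation when
$X_0\sim\nu_h$.
\medskip

\noindent{\bf Concentration in one well}

\noindent
Up to exchanging the wells, the first regime of \cite{LN} is the following.
\begin{itemize}
\item[]\textbf{[H1]}: For small $h$ one has $\alpha_1<\alpha_2$, and
$\delta_1(h):=|\ve|/(\alpha_2-\alpha_1)\to0$ as $h\to0$.
\end{itemize}
By Proposition~\ref{pr.mat}, this holds when $\kappa_1<\kappa_2$. Then
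$\delta_1(h)$ is exponentially small if $\ft S=\emptyset$, and of order $\sqrt h$
otherwise.

\begin{theorem}\label{th1}
Assume \textbf{[H-Well]} and \textbf{[H1]}. Then, as $h\to0$,
\begin{gather}
\nu_h(\ft O_1)+\nu_h(\ft O_2)=1+\OO(\ec),\label{eq.1a}\\
|\nu_h(\ft O_1)-1|+\nu_h(\ft O_2)=\OO(\delta_1(h))+\OO(\ec).\label{eq.1b}
\end{gather}
The exit point satisfies
\begin{gather}
\mathbb E^{\nu_h}[F(X_{\tau_\Omega})]
=\sum_{k=1}^2\sum_{j=1}^{\ft n_k}
\mathbb E^{\nu_h}[(\one_{\Sigma_{k,j}}F)(X_{\tau_\Omega})]+\OO(\ec),\label{eq.1c}\\
\sum_{j=1}^{\ft n_2}\mathbb E^{\nu_h}[(\one_{\Sigma_{2,j}}F)(X_{\tau_\Omega})]
=\OO(\delta_1(h))+\OO(\ec),\label{eq.1d}
\end{gather}
and, if $F$ is smooth near $z_{1,j}$,
\begin{equation}\label{eq.1e}
\mathbb E^{\nu_h}[(\one_{\Sigma_{1,j}}F)(X_{\tau_\Omega})]
=a_{1,j}F(z_{1,j})+\OO(\delta_1(h))+\OO(h).
\end{equation}
\end{theorem}

\noindent{\bf Concentration in both wells}

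\noindent
In the second regime the off-diagonal entry dominates.
\begin{itemize}
\item[]\textbf{[H2]}: For small $h$ one has $\ve\ne0$, and
$\delta_2(h):=|\alpha_1-\alpha_2|/|\ve|\to0$ as $h\to0$.
\end{itemize}

\begin{theorem}\label{th2}
Assume \textbf{[H-Well]} and \textbf{[H2]}, and put
$b_k=D_k^{-1/4}/(D_1^{-1/4}+D_2^{-1/4})$. Then \eqref{eq.1a} and \eqref{eq.1c}
hold, and
$$
\nu_h(\ft O_k)=b_k+\OO(\delta_2(h))+\OO(h),\qquad k=1,2.
$$
If $F$ is smooth near $z_{k,j}$, then
$$
\mathbb E^{\nu_h}[(\one_{\Sigma_{k,j}}F)(X_{\tau_\Omega})]
=b_k\,a_{k,j}F(z_{k,j})+\OO(\delta_2(h))+\OO(h).
$$
\end{theorem}

Suppose finally that an isometric involution $\Phi$ of $\overline\Omega$ preserves
$f$ and exchanges $x_1$ and $x_2$. Starting from two cut-off functions exchanged by
$\Phi$, the above construction gives an adapted basis with
$\varphi_2=\varphi_1\circ\Phi$.

\begin{theorem}\label{th3}
Assume \textbf{[H-Well]}, and that $\Phi$ and the basis are as just described.
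Then $\ft n_1=\ft n_2$, $\alpha_1=\alpha_2$, and \textbf{[H2]} holds. Thus
Theorem~\ref{th2} applies with $\delta_2(h)=0$. Moreover,
$\nu_h(\ft O_k)=\frac12+\OO(\ec)$ for $k=1,2$.
\end{theorem}

\section{Proof of the results}

\subsection{Estimates on the low spectral subspace}\label{sec.est}

\subsubsection{Standard tools}

Besides the min-max principle and the Poincar\'e inequality on a ball, we use three
textbook facts.

The first is Laplace's method. In dimension $d'$, let $a$ and $g$ be smooth, with
$a$ compactly supported. If $g$ attains its minimum on $\supp a$ only at a
nondegenerate critical point $y$, then
$$
\int a\,e^{-2g/h}=\frac{(\pi h)^{d'/2}e^{-2g(y)/h}}{\sqrt{\det\Hess g(y)}}
\big(a(y)+\OO(h)\big),
$$
with a full expansion in $h$ determined by the Taylor series at $y$. In particular,
\begin{equation}\label{eq.Z}
Z_k=(\pi h)^{d/2}D_k^{-1/2}(1+\OO(h)).
\end{equation}

The second is the weak maximum principle \cite[Theorem~3.1]{GT}: if $Lv\ge0$ in a
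coordinate half-ball $U$ and $v\ge0$ on $\pa U$, then $v\ge0$ in $U$.

The third is the local elliptic estimate. Let $x\in\overline\Omega$,
$0\le\lambda\le1$, and let $v$ be smooth on the ball
$B=B(x,h)\subset\overline\Omega$ and vanish on $B\cap\pa\Omega$. Then
\begin{equation}\label{eq.ell}
|v(x)|+h|\nabla v(x)|\le Ch^{-d/2}\|v\|_{L^2(B,dx)}+Ch\sup_B|(L-\lambda)v|.
\end{equation}
Indeed, in charts that flatten the boundary, a dilation by $1/h$ turns
$h(L-\lambda)$ into a uniformly elliptic operator whose coefficients are bounded in
$C^1$ independently of $h$. So \eqref{eq.ell} follows from the interior and boundary
$W^{2,p}$ estimates \cite[Theorems~9.11 and 9.13]{GT} and Sobolev's embedding,
applied finitely many times.

We measure functions against the weight
$$
\omega:=e^{(f-H)/h}.
$$
It varies by a bounded factor on balls of radius $h$, it is at least $1$ outside
$\ft C_1\cup\ft C_2$, and $\|\omega\|=Ce^{-H/h}$.

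\subsubsection{Proof of Lemma~\ref{le.gap}}

At each critical point other than $x_1$ and $x_2$, the Hessian of $f$ has a
negative eigenvalue. We can therefore choose a smooth field $A$ of symmetric
endomorphisms, $0<A\le1$, with $\operatorname{tr}(A\Hess f)<0$ at all these points:
give weight $1$ to a negative eigendirection and a small weight to the others, and
use a partition of unity. The vector field $W=A\nabla f$ then has negative
divergence at these points, and $2W\cdot\nabla f-|W|^2\ge c|\nabla f|^2$.

For $v\in H^1_0(\Omega)$, expand $\int|h\nabla v-vW|^2dm\ge0$ and integrate the
cross term by parts. This gives
$$
2h\,\mathcal E(v)\ge\int\big(2W\cdot\nabla f-|W|^2-h\dvg W\big)v^2\,dm
\ge\int\big(c|\nabla f|^2-h\dvg W\big)v^2\,dm .
$$
The last bracket is at least $-Ch$ everywhere. Since $x_1,x_2$ are nondegenerate,
it is at least $ch$ outside the balls $B_k=B(x_k,R\sqrt h)$, for $R$ large and
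fixed. Hence
$$
\|v\|^2\le C\mathcal E(v)+C\int_{B_1\cup B_2}v^2\,dm .
$$
On $B_k$ the density of $m$ is comparable to $1$. If
$\int_{B_1}v\,dx=\int_{B_2}v\,dx=0$, Poincar\'e's inequality thus bounds the last
integral by $Ch\int|\nabla v|^2dm\le C\mathcal E(v)$. By the min-max principle,
$\lambda_3\ge c$.

Next fix $\chi\in C^\infty(\mathbb R,[0,1])$, equal to $0$ on $(-\infty,1]$ and to
$1$ on $[2,\infty)$, and put
$$
\chi_k=\one_{\ft C_k}\,\chi\Big(\frac{H-f}h\Big)\in C_c^\infty(\ft C_k),
\qquad v_k=\Pi\chi_k .
$$
The function $\chi_k-\one_{\ft C_k}$ and the derivatives of $\chi_k$ vanish unless
$\omega\ge e^{-2}$. Therefore
\begin{equation}\label{eq.chi}
|\chi_k-\one_{\ft C_k}|+h|\nabla\chi_k|+h|L\chi_k|\le C\omega .
\end{equation}
So $\mathcal E(\chi_k)\le Ch^{-1}e^{-2H/h}$, while $\|\chi_k\|^2\ge ch^{d/2}$. As
$\chi_1$ and $\chi_2$ have disjoint supports, the min-max principle gives the bound
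on $\lambda_2$. Finally,
\begin{equation}\label{eq.L2}
\|v_k-\chi_k\|\le\lambda_3^{-1}\|L\chi_k\|\le Ch^{-1}e^{-H/h}.
\end{equation}
With \eqref{eq.chi} this yields $\|v_k-\one_{\ft C_k}\|=\OO(\ec)$, which proves the
last claim. \qed
\medskip

In particular, $(v_1,v_2)$ is a basis of $E$. We work with it from now on.

\subsubsection{Pointwise estimates}

\begin{lemma}\label{le.pt}
With $N=1+d/2$, one has on $\overline\Omega$
$$
Lv_k=\OO(\ec\omega)\qquad\text{and}\qquad v_k-\one_{\ft C_k}=\OO(h^{-N}\omega).
$$
\end{lemma}

\begin{proof}
For any $v$ we have $\|v\|_{L^2(B(x,h),dx)}\le Ce^{f(x)/h}\|v\|$. Applying
\eqref{eq.ell} to the first two eigenfunctions, we get
$|v|\le Ch^{-d/2}e^{f/h}\|v\|$ for every $v\in E$. Since $Lv_k\in E$ and
$\|Lv_k\|\le C\lambda_2$, the first estimate follows from Lemma~\ref{le.gap}. It
implies, with \eqref{eq.chi}, that $L(v_k-\chi_k)=\OO(h^{-1}\omega)$. Now
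\eqref{eq.ell} and \eqref{eq.L2} give $v_k-\chi_k=\OO(h^{-N}\omega)$, and we
conclude by \eqref{eq.chi}.
\end{proof}

The factor $h^{-N}$ disappears at the boundary, because $\nabla f\neq0$ there.

\begin{lemma}\label{le.bar}
Let $z\in\pa\Omega$ and $\eta=\eta(h)\ge0$. Let $v$ be a smooth function, depending
on $h$, on a fixed neighborhood of $z$ in $\overline\Omega$, such that
$$
v=0\ \text{ on }\pa\Omega,\qquad v=\OO(h^{-N}\omega),\qquad Lv=\OO(\eta\,\omega).
$$
Then $\pa_nv=\OO\big((\eta+\ec)\,\omega\big)$ on a fixed neighborhood of $z$ in
$\pa\Omega$.
\end{lemma}

\begin{proof}
For every smooth function $G$,
$$
L\big(\omega e^{G/h}\big)
=\frac1{2h}\big(|\nabla f|^2-|\nabla G|^2-h\Delta(f+G)\big)\,\omega e^{G/h}.
$$
Let $U$ be the half-ball $\{|y|<r\}$ of a boundary chart centered at $z$. Take
$G=|y|^2-r^2$, with $r$ so small that $|\nabla f|^2-|\nabla G|^2\ge c$ on $U$. Then
$L(\omega e^{G/h})\ge0$ on $U$. The same identity with $0$ in place of $G$ gives
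$L\omega\ge c\,\omega/h$. For a large constant $K$, the function
$$
\Psi=K\big(h\eta+h^{-N}e^{G/h}\big)\,\omega
$$
thus satisfies $L\Psi\ge|Lv|$ in $U$. It also satisfies $\Psi\ge|v|$ on $\pa U$,
since $v=0$ on the flat part and $G=0$ on the spherical part. The maximum principle
gives $|v|\le\Psi$ in $U$. Hence $v=\OO((h\eta+\ec)\,\omega)$ for $|y|\le r/2$, and
\eqref{eq.ell} gives the claim.
\end{proof}

\subsubsection{The boundary flux of a well}

Consider the signed measure on $\pa\Omega$ defined by
$$
dJ_k=-\frac1{\ell_hZ_k}\,\frac h2\,\pa_nv_k\,e^{-2f/h}d\sigma ,
$$
and denote by $|J_k|$ its total variation.

\begin{proposition}\label{pr.flux}
Let $k\in\{1,2\}$.
\begin{enumerate}
\item[i)] For every open neighborhood $V$ of $\pa\ft C_k\cap\pa\Omega$, one has
$|J_k|(\pa\Omega\setminus V)=\OO(\ec)$.
\item[ii)] One has $|J_k|(\pa\Omega)=\OO(1)$ and, if $F$ is smooth near $z_{k,j}$,
$$
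\int_{\Sigma_{k,j}}F\,dJ_k=\kappa_k\,a_{k,j}F(z_{k,j})+\OO(h).
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Near a point $z\in\pa\Omega\setminus V$ we have $\one_{\ft C_k}=0$. By
Lemma~\ref{le.pt}, we can apply Lemma~\ref{le.bar} to $v_k$ with $\eta=\ec$. By
compactness, $\pa_nv_k=\OO(\ec\omega)$ on $\pa\Omega\setminus V$. Since
$\omega e^{-2f/h}\le e^{-2H/h}$ on $\pa\Omega$, this proves i).

Near $z=z_{k,j}$, put $w=e^{-2t/h}$ with $t=f_0-f$ as in \eqref{eq.t}. Then
$$
Lw=\Big(\Delta t-\frac2h\,\nabla t\cdot\nabla f_0\Big)w .
$$
On $\pa\Omega$, $\nabla t$ is normal and $\nabla f_0$ is tangent, so that
$\nabla t\cdot\nabla f_0=\OO(t)$. Moreover $e^{-t/h}\le\omega$, because $f_0\ge H$.
It follows that $w\le\omega$ and
$$
Lw=\OO\big((1+t/h)\,e^{-2t/h}\big)=\OO(\omega).
$$
We also have $|1-\one_{\ft C_k}|\le\omega$ near $z$, since the other well stays away
from $z$. By Lemma~\ref{le.pt}, the function $v=v_k-1+w$ thus satisfies the
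assumptions of Lemma~\ref{le.bar} with $\eta=1$. As $\pa_nt=-\pa_nf$ on
$\pa\Omega$, we obtain
\begin{equation}\label{eq.dn}
-\frac h2\,\pa_nv_k=\pa_nf+\OO(h\,\omega)\qquad\text{on $\pa\Omega$, near }z_{k,j}.
\end{equation}
Integrate against $Fe^{-2f/h}d\sigma$ over a small neighborhood of $z_{k,j}$. By
Laplace's method, applied to $f$ for the main term and to $f/2$ for the remainder,
the result is
$$
(\pi h)^{(d-1)/2}e^{-2H/h}\big(\gamma_{k,j}F(z_{k,j})+\OO(h)\big).
$$
In the same way, the absolute value of \eqref{eq.dn} integrates against
$e^{-2f/h}d\sigma$ to $\OO(h^{(d-1)/2}e^{-2H/h})$. Dividing by $\ell_hZ_k$, and
using \eqref{eq.Z} and i), we get ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}\label{sec.th1}

Put $p_k=\nu_h(\ft C_k)$. These two numbers determine all the quantities of
interest, in any regime.

\begin{proposition}\label{pr.gen}
Assume only \textbf{[H-Well]}. Then \eqref{eq.1a} and \eqref{eq.1c} hold, and
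$$
\nu_h(\ft O_k)=p_k+\OO(\ec),\qquad \mu_h(\Sigma_{k,j})=\OO(p_k)+\OO(\ec).
$$
If $F$ is smooth near $z_{k,j}$, then
\begin{equation}\label{eq.gen}
\int_{\Sigma_{k,j}}F\,d\mu_h
=\frac{p_k\kappa_k}{p_1\kappa_1+p_2\kappa_2}\,a_{k,j}F(z_{k,j})+\OO(h).
\end{equation}
\end{proposition}

\begin{proof}
Write the density in \eqref{eq.laws} as $u=\sum_k\tilde p_kv_k/Z_k$. Since
$v_k-\one_{\ft C_k}$ is exponentially small in $L^2(m)$, hence in $L^1(m)$,
integration over $\ft C_k$ gives
$p_k=\tilde p_k+\OO(\ec)(|\tilde p_1|+|\tilde p_2|)$. As $0\le p_k\le1$, we deduce
that $\tilde p_k=p_k+\OO(\ec)$. By \eqref{eq.laws} and the bound
$|J_k|(\pa\Omega)=\OO(1)$, we then have, in total variation,
\begin{equation}\label{eq.TV}
\nu_h=\sum_{k=1}^2p_k\frac{\one_{\ft C_k}\,m}{Z_k}+\OO(\ec),\qquad
\Lambda\,\mu_h=\sum_{k=1}^2p_kJ_k+\OO(\ec),
\end{equation}
where $\Lambda=\lambda_1/\ell_h$. The first relation gives $p_1+p_2=1+\OO(\ec)$.
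It also gives the statements on $\nu_h(\ft O_k)$, because $m$ has exponentially
small mass away from $\{x_1,x_2\}$.

Take total masses in the second relation. Proposition~\ref{pr.flux} gives
$$
\Lambda=p_1\kappa_1+p_2\kappa_2+\OO(h)\ge c .
$$
The statements on $\mu_h$ now follow from \eqref{eq.TV} and
Proposition~\ref{pr.flux}, since each of $J_1,J_2$ is exponentially small outside
the sets $\Sigma_{k,j}$ of its own well.
\end{proof}

It remains to relate $p_k$ to the matrix \eqref{eq.mat}. Write
$u_h=\xi_1\varphi_1+\xi_2\varphi_2$, so that $\xi_1^2+\xi_2^2=1$ and
\begin{equation}\label{eq.eig}
(\alpha_1-\Lambda)\xi_1+\ve\xi_2=0,\qquad \ve\xi_1+(\alpha_2-\Lambda)\xi_2=0 .
\end{equation}
Because the basis is adapted,
$\int_{\ft C_k}u_h\,dm=\sqrt{Z_k}\,(\xi_k+\OO(\ec))$. These integrals are positive
and proportional to the $p_k$. Hence $\xi_k\ge-C\ec$, and
\begin{equation}\label{eq.p}
p_k=\frac{\xi_k\sqrt{Z_k}}{\xi_1\sqrt{Z_1}+\xi_2\sqrt{Z_2}}+\OO(\ec),
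\end{equation}
where the denominator is comparable to $h^{d/4}$, like $\sqrt{Z_1}$ and
$\sqrt{Z_2}$.

\begin{proof}[End of the proof of Theorem~\ref{th1}]
The lowest eigenvalue of a symmetric matrix does not exceed its diagonal entries,
so $\Lambda\le\alpha_1$. Under \textbf{[H1]}, the second equation in \eqref{eq.eig}
gives $|\xi_2|\le|\ve|/(\alpha_2-\alpha_1)=\delta_1(h)$. By \eqref{eq.p}, both $p_2$
and $1-p_1$ are $\OO(\delta_1(h))+\OO(\ec)$. Inserting this in
Proposition~\ref{pr.gen} proves \eqref{eq.1a}--\eqref{eq.1e}.
\end{proof}

\subsection{Proof of Proposition~\ref{pr.mat}}\label{sec.mat}

In this section, $\approx$ means equality up to $\OO(e^{-(2H+c)/h})$, and $M$ is an
arbitrarily large fixed integer.

By Lemma~\ref{le.gap}, the norm of $L|_E$ is $\OO(h^{-N}e^{-2H/h})$. The functions
$\varphi_k-v_k/\sqrt{Z_k}$ and $v_1+v_2-1$ are exponentially small in $L^2(m)$.
Therefore
$$
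\lp L\varphi_k,\varphi_l\rp\approx\frac{\lp Lv_k,v_l\rp}{\sqrt{Z_kZ_l}},\qquad
\lp Lv_k,v_1+v_2\rp\approx\lp Lv_k,1\rp=\ell_hZ_kJ_k(\pa\Omega),
$$
the last equality being \eqref{eq.green}. With $I:=-\lp Lv_2,v_1\rp$, this gives
\begin{equation}\label{eq.entries}
\alpha_k=J_k(\pa\Omega)+\frac I{\ell_hZ_k}+\OO(\ec),\qquad
\ve=-\frac I{\ell_h\sqrt{Z_1Z_2}}+\OO(\ec).
\end{equation}
We now expand $J_k(\pa\Omega)$ and $I$.

\subsubsection{Expansion of the boundary flux}

Near $z_{k,j}$, use as coordinates the nearest boundary point $y$ and $T=t/h$.
Taylor's formula in $t$ gives $hL=L_0+hL_1+\cdots$, where the coefficients of the
$L_i$ are smooth in $y$ and polynomial in $T$, and
$L_0=-(\pa_nf(y))^2(\frac12\pa_T^2+\pa_T)$. We have
$$
L_0(e^{-2T}P)=(\pa_nf)^2\,e^{-2T}\big(\pa_TP-\tfrac12\pa_T^2P\big),
$$
and $P\mapsto P'-\frac12P''$ is a bijection from the polynomials vanishing at $0$
onto all polynomials. We can thus determine successively $P_i(y,T)$, smooth in $y$,
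polynomial in $T$ and vanishing at $T=0$, so that
$$
w=e^{-2T}\Big(1+\sum_{i=1}^Mh^iP_i\Big)\quad\text{satisfies}\quad
Lw=\OO(h^Me^{-T})=\OO(h^M\omega).
$$
Apply Lemma~\ref{le.bar} to $v_k-1+w$ with $\eta=h^M$. This refines \eqref{eq.dn}
into
$$
-\frac h2\,\pa_nv_k=\pa_nf\,\Big(1-\frac12\sum_{i=1}^Mh^i\,\pa_TP_i(y,0)\Big)
+\OO(h^{M+1}\omega).
$$
By Laplace's method and Proposition~\ref{pr.flux}, $J_k(\pa\Omega)$ has a full
expansion in $h$, with leading term $\kappa_k$.

\subsubsection{A profile at each saddle point}

Let $s\in\ft S$. The Morse lemma and a linear change of variables give coordinates
$y$ on a ball $U_s\Subset\Omega$ centered at $s$, orthonormal at $s$, in which
$$
f=H-\frac12\rho_1y_1^2+\frac12\sum_{j\ge2}\rho_jy_j^2,\qquad \rho_j>0,\quad
\rho_1=|\lambda_-(s)|.
$$
We take the $U_s$ disjoint. The set $\{f<H\}\cap U_s$ consists of two cones, one in
each well. We choose the sign of $y_1$ so that $y_1>0$ on the cone in $\ft C_1$.

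In the variable $Y=y/\sqrt h$, Taylor's formula gives
$L=\mathcal L_0+\sqrt h\,\mathcal L_1+\cdots$. The $\mathcal L_i$ have polynomial
coefficients and no term of order zero, and
$$
\mathcal L_0=-\tfrac12\Delta_Y-\rho_1Y_1\pa_1+\sum_{j\ge2}\rho_jY_j\pa_j .
$$
Put $\Gamma=e^{-\rho_1Y_1^2}$ and
$\Theta=\sqrt{\rho_1/\pi}\int_{-\infty}^{Y_1}e^{-\rho_1r^2}dr$. Then
$\mathcal L_0\Theta=0$, each $\mathcal L_i\Theta$ is $\Gamma$ times a polynomial,
and
$$
\mathcal L_0(\Gamma Q)
=\Gamma\Big(\rho_1Q+\sum_{j\ge1}\rho_jY_j\pa_jQ-\tfrac12\Delta_YQ\Big).
$$
The operator in parentheses is triangular on monomials with positive diagonal, so it
is bijective on polynomials. We can thus determine successively polynomials $Q_i$
such that the terms of order at most $h^M$ cancel in $Lq_s$, where
$$
q_s=\Theta+\Gamma\sum_{i=1}^{2M}h^{i/2}Q_i(Y).
$$
The remainder is bounded by $h^M\Gamma$ times a polynomial in $Y$. Since
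$\Gamma=\omega\,e^{-\frac12\sum_j\rho_jY_j^2}$ and
$|\Theta-\one_{\{y_1>0\}}|\le\Gamma$, we obtain on $U_s$
\begin{equation}\label{eq.qs}
Lq_s=\OO(h^M\omega),\qquad
|q_s-\one_{\{y_1>0\}}|+\sqrt h\,|\nabla q_s|\le C\omega\,e^{-c|y|^2/h}.
\end{equation}

\subsubsection{Expansion of the interaction}

Take $\theta_s\in C_c^\infty(U_s,[0,1])$ equal to $1$ near $s$, and put
$\theta=\sum_s\theta_s$, so that $\theta=0$ if $\ft S=\emptyset$. Let
$\ft K=\{f\le H\}\cap\supp(1-\theta)$. A point of $\{f\le H\}$ outside
$\overline{\ft C_1}\cup\overline{\ft C_2}$ is a local minimum of $f$ at level $H$.
It therefore lies on $\pa\Omega$ and minimizes $f|_{\pa\Omega}$, so there are
finitely many such points. As $\ft K\cap\ft S=\emptyset$, the disjoint sets
$\ft K\cap\overline{\ft C_1}$ and $\ft K\setminus\overline{\ft C_1}$ are both
compact. Choose $\psi\in C^\infty(\overline\Omega,[0,1])$ equal to $1$ near the
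first and to $0$ near the second, and put
$$
q=(1-\theta)\psi+\sum_{s\in\ft S}\theta_sq_s .
$$

By compactness, at the points of $\supp(1-\theta)$ where $f\le H+c$, the function
$\psi$ is locally constant, and it equals $\one_{\{y_1>0\}}$ if the point also lies
in $\supp\theta_s$. Where $f\geq H+c$, every bounded function is $\OO(\ec\omega)$.
So $\nabla\psi$ and $L\psi$ are $\OO(\ec\omega)$ on $\supp(1-\theta)$. By
\eqref{eq.qs}, so are $q_s-\psi$ and its gradient on $\supp\nabla\theta_s$. It
follows that
\begin{equation}\label{eq.q}
\begin{gathered}
q-\one_{\ft C_1}=\OO(\omega),\qquad
\nabla q=\sum_s\theta_s\nabla q_s+\OO(\ec\omega),\\
Lq=\sum_s\theta_sLq_s+\OO(\ec\omega).
\end{gathered}
\end{equation}

In particular $\|v_1-q\|=\OO(\ec)$. By \eqref{eq.green},
$$
-I\approx\lp Lv_2,q\rp=\lp v_2,Lq\rp+\ell_hZ_2\int_{\pa\Omega}q\,dJ_2
\approx\lp v_2,Lq\rp .
$$
The last step uses Proposition~\ref{pr.flux}~i): on $\pa\Omega$, the function
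$q=\psi$ is bounded and vanishes near the points $z_{2,j}$. Lemma~\ref{le.pt} and
\eqref{eq.q} give $v_2=1-q+\OO(h^{-N}\omega)$.

If $\ft S=\emptyset$, then $Lq=\OO(\ec\omega)$ and $\nabla q=\OO(\ec\omega)$. In
general, $\pa_nq=\OO(\ec\omega)$ on $\pa\Omega$, so \eqref{eq.green} gives
$\lp1-q,Lq\rp\approx-\mathcal E(q)$. Recalling that $\|\omega\|^2=Ce^{-2H/h}$, we
find $I\approx0$ if $\ft S=\emptyset$, and otherwise
$$
I=\sum_{s\in\ft S}\frac h2\int\theta_s^2\,|\nabla q_s|^2dm
+\OO(h^{M-N}e^{-2H/h}).
$$
In the variable $Y$, each integrand is
$e^{-2H/h}e^{-\sum_j\rho_jY_j^2}$ times a finite sum of products of polynomials in
$Y$, powers of $\sqrt h$ and smooth functions of $\sqrt h\,Y$. The integral
therefore has a full expansion in $\sqrt h$. The leading term of the summand comes
from $\Theta$, and equals
$$
\frac h2\,\frac{\rho_1}{\pi h}\,
\frac{(\pi h)^{d/2}}{\sqrt{\rho_1\cdots\rho_d}}\,e^{-2H/h}.
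$$
Since $M$ is arbitrary, $h^{-d/2}e^{2H/h}I$ has a full expansion in $\sqrt h$, and
$$
I=\frac12(\pi h)^{d/2}e^{-2H/h}\big(\beta+\OO(\sqrt h)\big).
$$
Together with \eqref{eq.Z} and \eqref{eq.entries}, this proves the expansions in
Proposition~\ref{pr.mat}. The coefficients of $Z_k$, $J_k(\pa\Omega)$ and $I$ were
computed from Taylor series at $x_k$, at the $z_{k,j}$ and on $\ft S$ respectively,
which gives the last assertion. \qed

\subsection{Proofs of Theorems~\ref{th2} and~\ref{th3}}

\begin{proof}[Proof of Theorem~\ref{th2}]
Eliminating $\Lambda$ in \eqref{eq.eig} gives
$\ve(\xi_1^2-\xi_2^2)=(\alpha_1-\alpha_2)\xi_1\xi_2$. Under \textbf{[H2]}, we thus
have $|\xi_1^2-\xi_2^2|\le\delta_2(h)$. Since $\xi_1^2+\xi_2^2=1$ and
$\xi_k\ge-C\ec$, it follows that $\xi_k=2^{-1/2}+\OO(\delta_2(h))$. By \eqref{eq.Z}
and \eqref{eq.p},
$$
p_k=b_k+\OO(\delta_2(h))+\OO(h).
$$
Proposition~\ref{pr.mat} shows that $\ve\to0$ and $\alpha_k\to\kappa_k$, so that
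\textbf{[H2]} forces $\kappa_1=\kappa_2$. The fraction in \eqref{eq.gen} is then
$p_k+\OO(\ec)$, and Proposition~\ref{pr.gen} gives all the claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The map $\Phi$ preserves $\pa\Omega$ and exchanges the wells, so
$\ft n_1=\ft n_2$. Composition with $\Phi$ is unitary on $L^2(m)$ and commutes with
$L$, so $\alpha_1=\alpha_2$. As $\lambda_1$ is simple, the matrix \eqref{eq.mat} is
not scalar. Hence $\ve\ne0$, and \textbf{[H2]} holds with $\delta_2(h)=0$. Finally
$u_h\circ\Phi=u_h$, so $p_1=p_2$, and Proposition~\ref{pr.gen} gives
$\nu_h(\ft O_k)=\frac12+\OO(\ec)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon. \emph{Lectures on exponential decay of solutions of
second-order elliptic equations}. Princeton University Press, 1982.

\bibitem{BBCG} D.~Bakry, F.~Barthe, P.~Cattiaux, and A.~Guillin. A simple proof of
the Poincar\'e inequality for a large class of probability measures.
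\emph{Electron. Commun. Probab.}, 13, 2008.

\bibitem{BLM} J.-F.~Bony, D.~Le~Peutrec, and L.~Michel. Eyring--Kramers law for
Fokker--Planck type differential operators. arXiv:2201.01660.

\bibitem{BS} D.~Borisov and O.~Sultanov. Asymptotic analysis of exit time for
dynamical systems with a single well potential. arXiv:1906.04715.

\bibitem{BEGK} A.~Bovier, M.~Eckhoff, V.~Gayrard, and M.~Klein. Metastability in
reversible diffusion processes I. \emph{J. Eur. Math. Soc.}, 6, 2004.

\bibitem{DLLN} G.~Di~Ges\`u, T.~Leli\`evre, D.~Le~Peutrec, and B.~Nectoux. The exit
from a metastable state: concentration of the exit point distribution on the low
energy saddle points. arXiv:1902.03270.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic partial differential
equations of second order}. Springer, second edition, 1983.

\bibitem{HN} B.~Helffer and F.~Nier. Quantitative analysis of metastability in
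reversible diffusion processes via a Witten complex approach: the case with
boundary. \emph{M\'em. Soc. Math. Fr.}, 105, 2006.

\bibitem{HS} B.~Helffer and J.~Sj\"ostrand. Multiple wells in the semi-classical
limit I. \emph{Comm. Partial Differential Equations}, 9, 1984.

\bibitem{Kam} S.~Kamin. Elliptic perturbation of a first-order operator with a
singular point of attracting type. \emph{Indiana Univ. Math. J.}, 27, 1978.

\bibitem{LLLP} C.~Le~Bris, T.~Leli\`evre, M.~Luskin, and D.~Perez. A mathematical
formalization of the parallel replica dynamics. \emph{Monte Carlo Methods Appl.},
18, 2012.

\bibitem{LMN} D.~Le~Peutrec, L.~Michel, and B.~Nectoux. Eyring--Kramers formula for
the mean exit time of non-Gibbsian elliptic processes: the non characteristic
boundary case. arXiv:2509.17678.

\bibitem{LN} D.~Le~Peutrec and B.~Nectoux. Repartition of the quasi-stationary
distribution and first exit point density for a double-well potential.
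arXiv:1902.06304.

\bibitem{LN2} D.~Le~Peutrec and B.~Nectoux. Small eigenvalues of the Witten
Laplacian with Dirichlet boundary conditions: the case with critical points on the
boundary. arXiv:1907.07517.

\bibitem{MS} B.~J. Matkowsky and Z.~Schuss. The exit problem for randomly perturbed
dynamical systems. \emph{SIAM J. Appl. Math.}, 33, 1977.

\bibitem{MeSc} G.~Menz and A.~Schlichting. Poincar\'e and logarithmic Sobolev
inequalities by decomposition of the energy landscape. \emph{Ann. Probab.}, 42,
2014.

\bibitem{Per} B.~Perthame. Perturbed dynamical systems with an attracting
singularity and weak viscosity limits in Hamilton--Jacobi equations. \emph{Trans.
Amer. Math. Soc.}, 317, 1990.

\bibitem{VL} M.~I. Vishik and L.~A. Lyusternik. Regular degeneration and boundary
layer for linear differential equations with small parameter. \emph{Uspekhi Mat.
Nauk}, 12, 1957.

\end{thebibliography}

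\end{document}
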